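\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\B}{\overline{B}}
\newcommand{\Ho}{\overline{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Skel}{\mathsf{Skel}}
\newcommand{\inn}{\mathrm{inn}}

\title{\bf A shortcut to the skeleton of the UIPT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Curien and M\'enard showed that the geodesics of the Uniform Infinite Planar
Triangulation (UIPT) coalesce at infinitely many scales, that the UIPT has a
unique horofunction, and that its skeleton seen from infinity is a
Galton--Watson tree conditioned to survive. We give short proofs of these three
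results. Coalescence is forced by inserting two triangles along a geodesic. The
law of the skeleton follows from a bijection between pointed triangulations and
pairs of decorated trees. No scaling limit and no singularity analysis is needed.
\end{abstract}

\section{Introduction}

The UIPT $\T_\infty$, introduced by Angel \& Schramm \cite{AS}, is the local
limit of large uniform triangulations. We consider its type I version, in which
loops and multiple edges are allowed. We write $\rho$ for its origin and $d$ for
the graph distance, and we call $d(\rho,u)$ the \emph{height} of the vertex $u$.
The purpose of this note is to simplify the proof of the description of
$\T_\infty$ ``from infinity'' obtained by Curien \& M\'enard \cite{CM}.

\paragraph{The shortcut in a nutshell.}
It is easy to see from Krikun's skeleton decomposition \cite{Kr04} that, with
good probability, every distant vertex has \emph{some} geodesic to $\rho$
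running through a common path of two edges. The difficulty is to control
\emph{all} geodesics. Instead of following them, we change the map: we slit this
path open and join its endpoints by a new edge (Figure \ref{fig}). Every distant
vertex gets closer to $\rho$, and this gain is available only through the new
edge. Hence all geodesics use it. The operation can be undone and creates a
single vertex, so it multiplies probabilities by the constant
\[ x=\frac1{12\sqrt3}. \]

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[thick] (0,0)--(0,2);
\draw[dashed] (0,-0.6)--(0,0) (0,2)--(0,2.6);
\foreach \y in {0,1,2} \fill (0,\y) circle (2pt);
\node[left] at (0,0) {$a$};
\node[left] at (0,1) {$s$};
\node[left] at (0,2) {$b$};
\draw[->] (1.2,1)--(2.6,1);
\draw[thick,fill=gray!20] (5,0)--(4,1)--(5,2)--(6,1)--cycle;
\draw[very thick,red] (5,0)--(5,2);
\draw[dashed] (5,-0.6)--(5,0) (5,2)--(5,2.6);
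\fill (5,0) circle (2pt) (5,2) circle (2pt) (4,1) circle (2pt) (6,1) circle (2pt);
\node[below left] at (5,0) {$a$};
\node[above left] at (5,2) {$b$};
\node[left] at (4,1) {$s'$};
\node[right] at (6,1) {$s''$};
\node[right] at (5,1) {$e$};
\end{tikzpicture}
\caption{\label{fig}Inserting the shortcut $e$ along a geodesic. The origin is below.}
\end{figure}

\paragraph{Results.}
The statements we prove are those of \cite{CM}. The first one is the existence
of a unique horofunction.

\begin{theorem}[Distances from infinity]\label{thm:horo}
Almost surely, for every vertex $u$ of $\T_\infty$, the limit
\[ \ell(u)=\lim_{z\to\infty}\big(d(u,z)-d(\rho,z)\big) \]
exists, where $z\to\infty$ means that $z$ leaves every finite set of vertices.
\end{theorem}

It is a consequence of the coalescence of geodesics. Let $\B_R$ be the hull of
radius $R$ (see Section~\ref{sec:skel}). For $1\le r<R$, let $\G(r,R)$ be the
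event that all geodesics from $\rho$ to vertices of $\partial\B_R$ have the same
$(r+1)$-th edge.

\begin{theorem}[Geodesic coalescence]\label{thm:coal}
For $r\ge1$ and $R\ge r+3$,
\[ \P\big(\G(r,R)\big)\ \ge\ \frac1{12\sqrt3}\Big(\frac{R-r-1}{R+1}\Big)^3 . \]
For every $\lambda>1$, almost surely $\G(r,\lceil\lambda r\rceil)$ holds for
infinitely many $r$.
\end{theorem}

On $\G(r,2r)$, the upper endpoint $v_r$ of the common edge lies in
$\B_{2r}\setminus\B_r$ and on every geodesic from $\partial\B_{2r}$ to $\rho$.
So the case $\lambda=2$ contains the coalescence theorem of \cite{CM}. The third
result (Theorem \ref{thm:skel} below) says that slicing $\T_\infty$ according to
$\ell$ produces a Galton--Watson tree conditioned to survive, whose nodes carry
independent Boltzmann triangulations.

In \cite{CM}, coalescence is obtained by trapping all geodesics between a
left-most and a right-most one, started from a macroscopic slot. That argument
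uses the convergence to the $3/2$-stable continuous-state branching process, the
support of this process, branching processes with immigration, and Jeulin's
lemma. The law of the skeleton is then found by singularity analysis of explicit
generating series. We need none of these tools, and we use no result of
\cite{CM}. Our inputs are the earlier facts listed in Section \ref{sec:prelim}.

For quadrangulations, the analogue of Theorem \ref{thm:horo} is due to Krikun
\cite{Kr08}, whose argument relies on bipartiteness and re-rooting. Vertices
common to all geodesic rays were found by Curien, M\'enard \& Miermont \cite{CMM}
with Schaeffer-type bijections. Several of our steps are borrowed.
Lemma~\ref{lem:weak} is the version for triangulations of a computation in
\cite{Kr08}; see also \cite{Kr04,LGL,Bud}. The deduction of
Theorem~\ref{thm:horo} from Theorem \ref{thm:coal} follows \cite{CMM,CM}, with a
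count of steps in place of re-rooting. The definitions and the general plan of
Section \ref{sec:infty}, including Lemma \ref{lem:labels}, come from \cite{CM}.
Slitting a map along a geodesic is a familiar operation in combinatorics
\cite{BG,Bet}, and modifying an environment locally to create a shortcut is a
classical device in first-passage percolation \cite{vdBK}. Our contribution is
the use of such a surgery to prove coalescence (Lemma \ref{lem:short}, combined
with Lemma \ref{lem:01}) and the counting argument of Lemmas \ref{lem:two} and
\ref{lem:big}.

\paragraph{Organization of the paper.}
Section \ref{sec:prelim} collects the background. Theorems \ref{thm:horo} and
\ref{thm:coal} are proved in Section \ref{sec:coal}. Section \ref{sec:infty}
deals with the skeleton seen from infinity.

\section{Triangulations and their skeletons}\label{sec:prelim}

The material of this section is standard. Unless stated otherwise, it can be
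found in \cite[Section 2]{CLG}.

\subsection{Enumeration and the spatial Markov property}

Let $\mathcal T_{n,p}$ be the set of triangulations of the $p$-gon (with a simple
boundary carrying the root edge) having $n$ inner vertices. A single edge counts
as a triangulation of the $2$-gon. We write $|M|$ for the number of vertices of a
map $M$ and $\inn(M)$ for its number of inner vertices. As $n\to\infty$,
\begin{equation}\label{eq:enum}
\#\mathcal T_{n,p}\sim C\,12^{p-1}w_p\,x^{-n}n^{-5/2},
\qquad\text{where } C>0\text{ and }\sum_{p\ge1}w_pz^{p-1}=(1-z)^{-3/2}.
\end{equation}
Put $Z(p)=\sum_n\#\mathcal T_{n,p}\,x^n$. The (critical) \emph{Boltzmann}
triangulation of the $p$-gon equals $M$ with probability $x^{\inn(M)}/Z(p)$. The
numbers $\theta(k)=12^{1-k}xZ(k+2)$, $k\ge0$, form a probability distribution of
mean $1$. The $k$-th iterate of its generating function $\varphi=\varphi_1$ is
\begin{equation}\label{eq:phi}
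\varphi_k(z)=1-\Big(k+\frac1{\sqrt{1-z}}\Big)^{-2}.
\end{equation}

Doubling the root edge and inserting a loop between the two copies turns a
triangulation of the sphere or of the plane into a triangulation of the $1$-gon,
with the same vertices and distances. We always use this convention. The face of
degree $1$ is the \emph{root face}. If $\T_n$ is uniform in $\mathcal T_{n,1}$,
then $\T_n\to\T_\infty$ in distribution for the local topology, and $\T_\infty$
is locally finite and one-ended \cite{AS,St,CLG}.

A \emph{triangulation with a hole} is a finite map $\Delta$ whose faces are
triangles, except for the root face and for one face, the hole, bounded by a
simple cycle avoiding $\rho$. The length $q$ of this cycle is the
\emph{perimeter}. We write $\Delta\subset\T_\infty$ if $\T_\infty$ is obtained by
filling the hole with an infinite triangulation of the $q$-gon. The spatial
Markov property (\cite{AS}; see \cite[Section 1.2]{Bud} for type I) states that
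\begin{equation}\label{eq:markov}
\P(\Delta\subset\T_\infty)
=\lim_{n\to\infty}\frac{\#\mathcal T_{n+1-|\Delta|,q}}{\#\mathcal T_{n,1}}
=12^{q-1}w_q\,x^{|\Delta|-1},
\end{equation}
and that, given this event, the law of the filling (rooted at any prescribed
edge of the hole) depends only on $q$.

\subsection{Decorated trees}

A \emph{decorated tree} is a plane tree in which each node $v$ carries a
triangulation $M_v$ of the $(c(v)+2)$-gon, where $c(v)$ is the number of children
of $v$. To \emph{cut} a decorated tree or forest at height $R$ is to keep the
nodes of generations $0,\dots,R$ and the decorations of generations
$0,\dots,R-1$. The \emph{size} of a forest $F$, cut or not, is
$\|F\|=\sum_v(1+\inn(M_v))$, the sum being over its decorated nodes.

By a \emph{$\GW$ tree} we mean a Galton--Watson tree with offspring distribution
$\theta$, decorated with independent Boltzmann triangulations. It is almost
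surely finite. Let $F$ be a forest of $q$ trees cut at height $R$, with $p\ge0$
nodes in generation $R$. The probability that $q$ independent $\GW$ trees cut at
height $R$ form $F$ is
\begin{equation}\label{eq:gw}
\GW(F)=\prod_v\theta(c(v))\frac{x^{\inn(M_v)}}{Z(c(v)+2)}
=\prod_v12^{1-c(v)}x^{1+\inn(M_v)}=12^{q-p}x^{\|F\|}.
\end{equation}
The same formula holds, with $p=0$, for finite forests that are not cut.

\subsection{Cylinders and hulls}\label{sec:skel}

A \emph{cylinder} of height $R\ge1$ is a planar map whose faces are triangles,
except for a bottom face and a top face bounded by disjoint simple cycles. It is
rooted on the bottom cycle. Each top vertex is at distance $R$ from the bottom
cycle, and each top edge belongs to a triangle whose third vertex is at distance
$R-1$ from the bottom cycle.

Connectivity of sets of faces is always understood through edges. In a cylinder,
consider the faces all of whose vertices are at distance at least $k$ from the
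bottom, for $1\le k\le R$. The component of the top face is bounded by a simple
cycle $\partial_k$, whose vertices are at distance exactly $k$ from the bottom
cycle $\partial_0$. All these cycles are oriented clockwise. Each edge of
$\partial_k$ belongs to a \emph{downward triangle}, whose third vertex is on
$\partial_{k-1}$.

The region between the downward triangle of an edge $e\in\partial_k$ and that of
the preceding edge is the \emph{slot} of $e$. It is bounded by an arc of
$\partial_{k-1}$, possibly reduced to a vertex, and by two edges joining the
initial vertex of $e$ to the ends of this arc. The edges of the arc are the
\emph{children} of $e$, and the content of the slot is the decoration of $e$.

\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
\textbf{Skeleton decomposition \cite{Kr04}, \cite[Section 2.2]{CLG}.}
This construction is a bijection from cylinders of height $R$ with a marked top
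edge onto decorated forests cut at height $R$ with a marked node in generation
$R$. Generation $j$ consists of the edges of $\partial_{R-j}$. The marked top
edge is the root of the first tree, and the marked node is the root edge. The
size of the forest is the number of vertices not on the bottom cycle.
\end{minipage}}
\end{center}

The \emph{hull} $\B_R$ of $\T_\infty$ is the union of the faces having a vertex
of height less than $R$, together with the finite components of the remaining
faces. It is a cylinder of height $R$ whose bottom cycle is the root loop, and
its cycles are $\partial_k=\partial\B_k$. We list its trees as
$\tau_1,\dots,\tau_q$, starting with the one containing the root loop. Thus
$\tau_1$ has exactly one node in generation $R$ and the other trees have none. If
$\Delta$ is the cylinder coded by such a forest $(t_1,\dots,t_q)$, then
$\B_R=\Delta$ if and only if $\Delta\subset\T_\infty$. Hence \eqref{eq:markov}
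and \eqref{eq:gw} give
\begin{equation}\label{eq:hull}
\P(\B_R=\Delta)=\GW(t_1)\cdot w_q\prod_{i=2}^q\GW(t_i).
\end{equation}

\section{Coalescence of geodesics}\label{sec:coal}

We first explain why coalescence gives the horofunction. A step of a path is
called \emph{descending} if it lowers the height by one.

\begin{proof}[Proof of Theorem \ref{thm:horo} from Theorem \ref{thm:coal}]
Let $u$ have height $k$. Choose scales $k<r_0<\dots<r_{2k}$ such that
$2r_i<r_{i+1}$ and all the events $\G(r_i,2r_i)$ hold. Let $z$ be any vertex
outside the finite map $\B_{2r_{2k}}$. A geodesic from $z$ to $\rho$ meets every
$\partial\B_{2r_i}$, so
\[ d(\rho,z)=d(\rho,v_{r_i})+d(v_{r_i},z)\qquad\text{for all }i. \]
A geodesic $\gamma$ from $z$ to $u$ has at most $d(\rho,z)+k$ steps, and at least
$d(\rho,z)-k$ of them are descending. So at most $2k$ are not. Consider the
portion of $\gamma$ between its first visits to $\partial\B_{2r_i}$ and to
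$\partial\B_{r_i}$. These $2k+1$ portions are disjoint, so one of them has only
descending steps. That portion extends to a geodesic to $\rho$, and therefore
contains the corresponding $v_{r_i}$. Thus
$d(u,z)=\min_i\big(d(u,v_{r_i})+d(v_{r_i},z)\big)$, and
\[ d(u,z)-d(\rho,z)=\min_i\big(d(u,v_{r_i})-d(\rho,v_{r_i})\big) \]
does not depend on $z$.
\end{proof}

\subsection{One geodesic for each vertex}

For $1\le r<R$, let $\W(r,R)$ be the event that, in the skeleton of $\B_R$, all
the edges of $\partial\B_r$ belong to $\tau_1$.

\begin{lemma}\label{lem:weak}
We have $\P(\W(r,R))=\big(\frac{R-r+1}{R+1}\big)^3$. On this event there is a
vertex $b$ of height $r$ such that every vertex of $\partial\B_R$ has a geodesic
to $\rho$ passing through $b$.
\end{lemma}

\begin{proof}
The event says that $\tau_2,\dots,\tau_q$ have no node in generation $R-r$. By
\eqref{eq:hull}, \eqref{eq:enum} and \eqref{eq:phi}, its probability is
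\[ \varphi_R'(0)\sum_{q\ge1}w_q\,\varphi_{R-r}(0)^{q-1}
=\varphi_R'(0)\big(1-\varphi_{R-r}(0)\big)^{-3/2}=\frac{(R-r+1)^3}{(R+1)^3}. \]
The trees $\tau_1,\dots,\tau_q$ divide each cycle $\partial_k$ into $q$
consecutive arcs, some of which may be reduced to a vertex. Let $y^i_k$ be the
vertex where the $i$-th arc starts. If $e$ is the edge of $\partial_k$ starting
at $y^i_k$, then the arc of children of $e$ starts at $y^i_{k-1}$, so a side of
the slot of $e$ joins these two vertices. Hence
$y_R^i,y^i_{R-1},\dots,y^i_0$ is a geodesic to $\rho$ (the left-most one). The
$y^i_R$ are all the vertices of $\partial\B_R$. On $\W(r,R)$ the first arc is the
whole of $\partial_r$, so all the $y_r^i$ are equal.
\end{proof}

\subsection{Inserting a shortcut}

\begin{lemma}\label{lem:short}
For $r\ge1$ and $R\ge r+3$ we have $\P(\G(r,R))\ge x\,\P(\W(r+2,R))$.
\end{lemma}

\begin{proof}
Let $\Delta$ be a value of $\B_R$ for which $\W(r+2,R)$ holds. Fix, as a function
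of $\Delta$, a vertex $b$ of height $r+2$ as in Lemma \ref{lem:weak}, and a path
of two edges $a,s,b$ with $a$ of height $r$. Slit this path open as in Figure
\ref{fig}. Its two edges are doubled, $s$ splits into $s'$ and $s''$, and a face
of degree four appears. Divide this face into two triangles by an edge $e$ from
$a$ to $b$. The result $\Delta'$ is a triangulation with a hole. It has the same
perimeter as $\Delta$ and one more vertex, so by \eqref{eq:markov}
\[ \P(\Delta'\subset\T_\infty)=x\,\P(\B_R=\Delta). \]
It remains to show that the events $\{\Delta'\subset\T_\infty\}$ are contained in
$\G(r,R)$ and are disjoint for distinct $\Delta$.

Suppose that $\Delta'\subset\T_\infty$, and let $\Gamma$ be the boundary of the
hole of $\Delta'$. Let $\T^\circ$ be the map obtained from $\T_\infty$ by erasing
$e$ and closing the slit. Its hull of radius $R$ is $\Delta$. We make two
observations.
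\begin{itemize}
\item A path of $\T_\infty$ avoiding $e$ projects to a path of $\T^\circ$ of the
same length. Starting from $\rho$, it therefore needs at least $r$ steps to reach
$a$, at least $r+2$ to reach $b$, and at least $R$ to reach~$\Gamma$.
\item The geodesics of $\Delta$ from $\rho$ to $a$, and from $b$ to the vertices
of $\Gamma$, have lengths $r$ and $R-r-2$. They avoid $s$, so they are still
present in $\Delta'$.
\end{itemize}
Consequently, in $\T_\infty$, the vertices $a$ and $b$ have heights $r$ and
$r+1$, and every vertex of $\Gamma$ has height at most $r+1+(R-r-2)=R-1$. Every
geodesic from $\rho$ to a vertex of $\Gamma$ must then use $e$, necessarily as
its $(r+1)$-th edge.

A vertex of $\partial\B_R$ is joined to infinity by a path staying at height at
least $R$. This path misses $\Gamma$, so the vertex lies in the hole of
$\Delta'$, and all its geodesics to $\rho$ meet $\Gamma$. Hence $\G(r,R)$ holds,
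and the common edge is $e$.

In particular $e$ is determined by $\T_\infty$, without knowing $\Delta$. So are
the two triangles incident to $e$, hence the map $\T^\circ$, hence its hull
$\Delta$. This proves disjointness, and we conclude by summing over $\Delta$.
\end{proof}

\subsection{A zero--one law}

Let $E_R$ be the triangulation filling the hole of $\B_R$, rooted at the edge
which is the root of $\tau_1$.

\begin{lemma}\label{lem:01}
An event $A$ that is measurable with respect to $E_R$ for every $R\ge1$ has
probability $0$ or $1$.
\end{lemma}

\begin{proof}
By the product form of \eqref{eq:hull}, the first decorated tree $\tau_1$ of
$\B_R$ is independent of the perimeter $q$. The law of $E_R$ given $\B_R$ depends
only on $q$. Hence $\tau_1$ is independent of $E_R$, and so of $A$.

Fix $r<R$. The subtrees of $\tau_1$ rooted in generation $R-r$ code a cylinder of
height $r$, which is independent of $A$. This cylinder is $\B_r$ on the event
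$\W(r,R)$, whose probability tends to $1$ as $R\to\infty$. Therefore $A$ is
independent of $\B_r$ for every $r$, hence of $\T_\infty$, hence of itself.
\end{proof}

\subsection{Proof of Theorem \ref{thm:coal}}

Lemmas \ref{lem:weak} and \ref{lem:short} give the lower bound. Let $A$ be the
event that $\G(r,\lceil\lambda r\rceil)$ holds for infinitely many $r$. By
Fatou's lemma,
\[ \P(A)\ge\limsup_{r\to\infty}\P\big(\G(r,\lceil\lambda r\rceil)\big)
\ge x\,(1-1/\lambda)^3>0. \]
The event $\G(r,R)$ says that all descending paths from $\partial\B_R$ down to
height $r$ end with the same edge. For $k<r$, this cycle and these paths lie in
$E_k$. They can be read from $E_k$, where the height of a vertex is $k$ plus its
distance to the boundary. So $A$ is measurable with respect to every $E_k$, and
$\P(A)=1$ by Lemma \ref{lem:01}.\qed

\section{The skeleton from infinity}\label{sec:infty}

\subsection{Horohulls and the $\delta$-skeleton}

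Consider a finite triangulation of the $1$-gon, pointed at a vertex
$\delta\ne\rho$. Put $h=d(\rho,\delta)$ and give each vertex $u$ the label
$d(u,\delta)-h$. For $0\le r<h$, the \emph{horohull} $\Ho_r$ is the component of
the root face in the set of faces whose labels are all at least $-r$. We use the
same definition in $\T_\infty$ for all $r\ge0$, with the labels $\ell$.

In the finite map, the faces having a label less than $-r$ form a ball around
$\delta$, which is connected. So $\Ho_r$ and its complement are both connected,
and they are separated by a simple cycle $\partial\Ho_r$. Each edge of this cycle
borders a triangle having a label less than $-r$, so the labels of that triangle
are $-r,-r,-r-1$. The complement of $\Ho_r$ is thus a \emph{cone} of height
$h-r$. Cones are defined like cylinders, with the vertex $\delta$ in place of the
bottom face.

Conversely, if a cone of height $j$ is glued along its top cycle to a disk, then
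the distance from a vertex of the disk to $\delta$ is $j$ plus its distance to
the cycle. In particular, replacing the complement of $\Ho_r$ by any cone of the
same perimeter changes neither $\Ho_r$ nor its labels.

In a cone, the part enclosed by the first cycle $\partial_1$ consists of one
triangle with apex $\delta$ for each edge of $\partial_1$. These triangles are
separated by slots of perimeter $2$. The rest of the cone, if any, is a cylinder
without a bottom root. We apply the skeleton decomposition to it, and decorate
the last generation with these slots of perimeter $2$. This gives the following
coding.
\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
Cones of perimeter $p\ge1$ and arbitrary height, with a marked top edge, are in
bijection with forests of $p$ finite decorated trees. The size of the forest is
the number of vertices other than $\delta$.
\end{minipage}}
\end{center}

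The possible values of $\Ho_1$ are the triangulations with a hole at distance
exactly $1$ from $\rho$. They are called \emph{$\delta$-caps}. The Boltzmann
$\delta$-cap of perimeter $k\ge1$ equals $\Delta$ with probability
$x^{|\Delta|-k}/K_k$, where $K_k$ is the normalizing constant.

When $h\ge2$, mark an edge of $\partial\Ho_1$ by any fixed rule depending only on
$\Ho_1$, and take the forest coding the complementary cone. Attach its trees to a
new ancestor, also denoted by $\rho$, which carries the decoration
$M_\rho=\Ho_1$. The resulting tree is the \emph{$\delta$-skeleton}. (When $h=1$
it is reduced to the ancestor.) For $1\le r<h$, the $\delta$-skeleton cut at
height $r$ codes $\Ho_r$ bijectively, since it records the cap and the cylinder
between $\partial\Ho_1$ and $\partial\Ho_r$.

Let $\nu$ be the probability distribution with generating function
\begin{equation}\label{eq:nu}
\varphi_1(z)\,\varphi_2(z)=1-\frac{2(1-z)}{(1+\sqrt{1-z})(1+2\sqrt{1-z})}.
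\end{equation}
The right-hand side is the definition used in \cite{CM}. To check the equality,
put $y=\sqrt{1-z}$ and note that $\varphi_1=\frac{1+2y}{(1+y)^2}$ and
$\varphi_2=\frac{(1+y)(1+3y)}{(1+2y)^2}$. The left-hand side shows that $\nu$ has
mean $2$.

Let $\delta_n$ be a uniform inner vertex of $\T_n$. Denote by $\ell_n$, $\Skel_n$
and $(M_v^{(n)})$ the labels, the $\delta$-skeleton and the decorations of
$(\T_n,\delta_n)$.

\begin{theorem}[Skeleton from infinity]\label{thm:skel}
The horohulls of $\T_\infty$ are almost surely finite and are coded, as above, by
an infinite tree $\Skel$ with decorations $(M_v)$. For the local topology,
\[ \big(\T_n,\ell_n,\Skel_n,(M^{(n)}_v)\big)\xrightarrow[n\to\infty]{(d)}
\big(\T_\infty,\ell,\Skel,(M_v)\big). \]
Let $[\Skel]_r$ be the plane tree formed by generations $0,\dots,r$. For every
plane tree $t$ of height $r\ge1$ with $p$ nodes in generation $r$,
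\[ \P([\Skel]_r=t)=\frac p2\,\nu(c(\rho))\prod_{v}\theta(c(v)), \]
where the product is over the nodes of $t$ in generations $1,\dots,r-1$. Given
$\Skel$, the decorations are independent, $M_\rho$ is a Boltzmann $\delta$-cap of
perimeter $c(\rho)$, and every other $M_v$ is a Boltzmann triangulation of the
$(c(v)+2)$-gon.
\end{theorem}

\subsection{Pointed triangulations are pairs of trees}

The idea is to cut the map along $\partial\Ho_0$ rather than along
$\partial\Ho_1$.

\begin{lemma}\label{lem:two}
Pointed triangulations of the $1$-gon with $n$ inner vertices are in bijection
with ordered pairs of finite decorated trees of total size $n+1$. Moreover,
$\nu(p)=12^{2-p}xK_p$ for every $p\ge1$.
\end{lemma}

\begin{proof}
The origin is incident to the root face and has a neighbor with label $-1$, so it
lies on the cycle $\partial\Ho_0$. Let $k\ge1$ be the length of this cycle.
Remove the root face from $\Ho_0$ and split $\rho$ into two vertices, so that the
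root loop and the cycle open up into a single simple boundary. We get a
triangulation $M$ of the $(k+1)$-gon, which is a single edge when $\Ho_0$ is just
the root face. The complement of $\Ho_0$ is a cone. We mark its top edge starting
at $\rho$, and code it by decorated trees $t_1,\dots,t_k$.

Conversely, take any triangulation $M$ of the $(k+1)$-gon and identify the two
ends of its root edge. This divides its outer face into a root face and a face of
degree $k$. Glue any cone of perimeter $k$ in the latter, with its marked edge
starting at $\rho$. All labels in $M$ are then nonnegative, and each top edge of
the cone borders a triangle with a label $-1$. So the cone is the complement of
$\Ho_0$.

Pointed triangulations thus correspond to tuples $(M;t_1,\dots,t_k)$ with
$k\ge1$, and $n=\inn(M)+\sum_i\|t_i\|$. Attach $t_1,\dots,t_{k-1}$ to a new root
decorated by $M$. Since $(k-1)+2=k+1$, this yields an arbitrary finite decorated
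tree $t$. The required pair is $(t,t_k)$.

In this bijection, a cap $\Delta=\Ho_1$ of perimeter $p\ge1$ is coded by $t$ cut
at height $2$ and $t_k$ cut at height $1$. These two cut trees have $p$
undecorated nodes in all, and total size $|\Delta|-p+1$. By \eqref{eq:gw}, two
independent $\GW$ trees produce them with probability
$12^{2-p}x^{|\Delta|-p+1}$. Summing over $\Delta$, we see that $12^{2-p}xK_p$ is
the probability that generation $2$ of the first tree and generation $1$ of the
second have $p$ nodes in all. By \eqref{eq:nu}, this is $\nu(p)$.
\end{proof}

\subsection{Passing to the limit}

By Skorokhod's representation theorem, we assume from now on that
$\T_n\to\T_\infty$ almost surely. Since $\T_\infty$ is locally finite,
$d(\rho,\delta_n)\to\infty$ in probability.

\begin{lemma}\label{lem:labels}
For every $k$, with probability tending to $1$, the labelled maps $(\T_n,\ell_n)$
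and $(\T_\infty,\ell)$ agree up to distance $k$ from the origin.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:horo}, there is a random $R>k$ such that
$d(u,z)=\ell(u)+R$ in $\T_\infty$ whenever $u$ has height at most $k$ and $z$ has
height $R$. With probability tending to $1$, the balls of radius $3R$ in $\T_n$
and $\T_\infty$ agree and $d(\rho,\delta_n)>R$. The same identity then holds in
$\T_n$. Minimizing over the vertices $z$ of height $R$, we get
\[ d(u,\delta_n)=\min_z\big(d(u,z)+d(z,\delta_n)\big)
=\ell(u)+\min_z\big(R+d(z,\delta_n)\big)=\ell(u)+d(\rho,\delta_n).\qedhere \]
\end{proof}

Let $a_p(n)$ be the probability that $p$ independent $\GW$ trees have total size
$n$. By \eqref{eq:gw}, the number of forests of $p$ decorated trees with size $n$
is $12^{-p}x^{-n}a_p(n)$. In particular, Lemma \ref{lem:two} gives
\begin{equation}\label{eq:pairs}
n\,\#\mathcal T_{n,1}=12^{-2}x^{-n-1}a_2(n+1).
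\end{equation}

\begin{lemma}\label{lem:big}
There is $\kappa\in(0,\infty)$ such that $n^{3/2}a_p(n)\to p\kappa$ as
$n\to\infty$, for every $p\ge1$.
\end{lemma}

\begin{proof}
The horohull $\Ho_0$ of $(\T_n,\delta_n)$ is reduced to the root face exactly
when the triangle incident to the root loop has a vertex with label $-1$. By
Lemma \ref{lem:labels}, the probability of this event converges. The
corresponding maps are the cones of perimeter $1$, so this probability equals
$12^{-1}x^{-n}a_1(n)/(n\,\#\mathcal T_{n,1})$. By \eqref{eq:enum},
$n^{3/2}a_1(n)$ has a finite limit $\kappa\ge0$.

We continue by the usual ``one big jump'' induction. Write
\[ a_{p+1}(n)=\sum_{j\le n/2}a_1(j)\,a_p(n-j)+\sum_{j<n/2}a_p(j)\,a_1(n-j). \]
The sequences $a_1$ and $a_p$ have sum $1$. By the induction hypothesis,
$n^{3/2}a_p(n-j)$ and $n^{3/2}a_1(n-j)$ are bounded uniformly in $n$ and
$j\le n/2$. Dominated convergence gives $n^{3/2}a_{p+1}(n)\to p\kappa+\kappa$.
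Finally, \eqref{eq:pairs} and \eqref{eq:enum} show that the limit for $p=2$ is
positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:skel}]
Fix $r\ge1$. Let $\mathfrak h$ be the horohull coded by a cap $\Delta$ of
perimeter $k$ and a forest $F$ of $k$ trees cut at height $r-1$, with $p\ge1$
nodes in generation $r-1$. It has perimeter $p$, and $m=|\Delta|-k+\|F\|$ of its
vertices are not on the hole. The pointed triangulations with $n$ inner vertices
and $\Ho_r=\mathfrak h$ are obtained by filling the hole with an arbitrary cone
having $n-m$ vertices other than $\delta$. By \eqref{eq:pairs} and Lemma
\ref{lem:big},
\[ \P\big(\Ho_r(\T_n,\delta_n)=\mathfrak h\big)
=\frac{12^{-p}x^{m-n}a_p(n-m)}{12^{-2}x^{-n-1}a_2(n+1)}
\xrightarrow[n\to\infty]{}\frac p2\,12^{2-p}x^{m+1}. \]
The event $\{\Ho_r=\mathfrak h\}$ depends only on the labelled map in a ball of
fixed radius. By Lemma \ref{lem:labels}, the limit is therefore
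$\P(\Ho_r(\T_\infty)=\mathfrak h)$. Using $\nu(k)=12^{2-k}xK_k$ and
$\GW(F)=12^{k-p}x^{\|F\|}$, we can rewrite it as
\begin{equation}\label{eq:law}
\P\big(\Ho_r(\T_\infty)=\mathfrak h\big)
=\frac p2\cdot\nu(k)\cdot\frac{x^{|\Delta|-k}}{K_k}\cdot\GW(F).
\end{equation}
Since $\theta$ has mean $1$ and $\nu$ has mean $2$, the sum of the right-hand
side over all $\mathfrak h$ is $\frac12\sum_kk\,\nu(k)=1$.

So $\Ho_r(\T_\infty)$ is almost surely one of these finite horohulls. By Lemma
\ref{lem:labels}, it coincides with $\Ho_r(\T_n,\delta_n)$ with probability
tending to $1$. The codings for different $r$ are then consistent, and they
define $\Skel$ and $(M_v)$. As $\Ho_r$ contains the ball of radius $r$ and
determines the decorated skeleton cut at height $r$, the joint local convergence
follows. Finally, \eqref{eq:law} and the first expression for $\GW(F)$ in
\eqref{eq:gw} give the announced law of the tree and of its decorations.
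\end{proof}

\end{document}
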